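\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\td}{{\rm td}}
\newcommand{\chp}{{\rm ch}^{\rm par}}
\newcommand{\wt}{\widetilde}

\begin{document}
\baselineskip=16pt

\title[The Chern character of a parabolic sheaf]{The Chern character of a parabolic sheaf, and its rigidity modulo algebraic equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyer and Simpson expressed the Chern character of a locally abelian parabolic bundle as a weighted average of the Chern characters of its constituents. We extend their formula to all coherent sheaves on Deligne--Mumford quotient stacks, allowing singularities and nonabelian stabilizers, and we find the exact condition under which it holds. In the abelian case we lift it to the Grothendieck group with integer coefficients, classify all the averages that compute the Chern character, and give a sharp bound for the number of constituents needed. We also obtain a formula on toroidal varieties. Finally, we show that modulo algebraic equivalence the parabolic Chern character of any local system is rational, and is unchanged by deformations, including those which move the local monodromy.
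\end{abstract}

\maketitle

\section{Introduction}

A parabolic structure records a family of extensions of a sheaf across a divisor. The notion goes back to Mehta and Seshadri \cite{MS} on curves and to Maruyama and Yokogawa \cite{MY} in higher dimension. By work of Biswas \cite{Bi}, Borne \cite{Bo} and Borne--Vistoli \cite{BV}, a parabolic sheaf with denominator $n$ on a variety $X$ is the same as a coherent sheaf $F$ on a root stack $\pi:Z\to X$.

Suppose $X$ is smooth and the divisor $D=D_1+\ldots+D_m$ has simple normal crossings. Then $Z$ carries line bundles $R_i=\cO(D_i/n)$, and the \emph{constituents} of $F$ are the sheaves $F_{[a]}=\pi_*(F\otimes R^a)$ for $a\in\Z^m$. When $F$ is locally abelian, that is, locally free on $Z$, Iyer and Simpson \cite[Theorem 1.1]{IS2} proved that
\begin{equation}\label{IS}
\ch(F)=\frac{\sum_a e^{-a\cdot D/n}\,\ch(F_{[a]})}{\sum_a e^{-a\cdot D/n}}
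\end{equation}
in the rational Chow ring. Here and below $\sum_a$ runs over $\{0,\ldots,n-1\}^m$. Taher \cite{Ta} made the formula explicit in terms of graded pieces. Jiang and Li \cite[\S 2.3]{JL} adopt it as a definition for more general parabolic sheaves, and point out that it is not known to hold for them.

Our purpose is to find the exact range of validity of \eqref{IS}. Work over an algebraically closed field $k$ of characteristic zero. Let $Z$ be any separated Deligne--Mumford stack of finite type with quasi-projective coarse space $\pi:Z\to X$, and let $n$ annihilate all its stabilizers. Call vector bundles $V_1,\ldots,V_m$ on $Z$ \emph{faithful} if each stabilizer acts faithfully on the fibre of $\bigoplus V_i$. For a bundle $V$ with Chern roots $x_1,\ldots,x_r$, define characteristic classes $w_\lambda(V)$ by the finite expansion in Schur polynomials
\begin{equation}\label{kernel}
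\prod_{s,t=1}^r\ \sum_{j=0}^{n-1}u_s^j\,e^{-jx_t}=\sum_\lambda w_\lambda(V)\,s_\lambda(u_1,\ldots,u_r).
\end{equation}
For an $m$-tuple of partitions $\lambda=(\lambda^1,\ldots,\lambda^m)$ put
$$
w_\lambda=\prod_i w_{\lambda^i}(V_i),\qquad
S^\lambda V=\bigotimes_i S^{\lambda^i}V_i,\qquad
F_{[\lambda]}=\pi_*(F\otimes S^\lambda V).
$$
The class $\theta=\sum_\lambda w_\lambda\,\ch(S^\lambda V)$ is invertible, since its constant term is a power of $n$. We write $\tau$ for the Riemann--Roch transformation, which is $\ch(\cdot)\,\td$ in the smooth case.

\begin{theorem}\label{main}
Suppose $V_1,\ldots,V_m$ are faithful. Then every coherent sheaf $F$ on $Z$ satisfies
\begin{equation}\label{mainformula}
\theta\cap\pi_*\tau_Z(F)=\sum_\lambda w_\lambda\cap\tau_X(F_{[\lambda]})
\end{equation}
in the rational Chow group of $X$. If $X$ is smooth and $F$ has a finite locally free resolution, as it always does when $Z$ is smooth, then
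\begin{equation}\label{average}
\ch(F)=\frac{\sum_\lambda w_\lambda\,\ch(F_{[\lambda]})}{\sum_\lambda w_\lambda\,\ch(\cO_{[\lambda]})}.
\end{equation}
Conversely, suppose $Z$ is a quotient stack, $X$ is projective and the $V_i$ are not faithful. Then there is a coherent sheaf $F$ with $\pi_*\tau_Z(F)\neq0$ all of whose constituents are zero.
\end{theorem}

For $V_i=R_i$ the weights are $e^{-a\cdot D/n}$ and $\cO_{[a]}=\cO_X$. Thus \eqref{IS} holds for all parabolic sheaves. The theorem also covers arbitrary Cartier divisors on singular varieties, logarithmic schemes with a global chart, and normal crossings divisors whose components cross themselves. In the last case line bundles may not suffice (\S\ref{nodal}), and one can use the tangent bundle of $Z$.

The proof passes to a flag bundle, which reduces us to line bundles $R_i$. The formula is then the Riemann--Roch theorem for a finite map from $Z$ to a gerbe over $X$. The same map yields an identity which retains torsion.

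\begin{theorem}\label{Ktheory}
Let $Z$ be a separated tame stack of finite type over an algebraically closed field of any characteristic. Let $R_1,\ldots,R_m$ be faithful line bundles whose $n$-th powers come from the coarse space. For every vector bundle $F$ on $Z$ we have, in the Grothendieck group $G_0(Z)$ of coherent sheaves,
\begin{equation}\label{Kformula}
[F]\cdot\sum_a[R^{-a}\otimes\pi^*\cO_{[a]}]=\sum_a[R^{-a}\otimes\pi^*F_{[a]}].
\end{equation}
For a simple normal crossings divisor on a smooth quasi-projective variety this holds for all parabolic sheaves.
\end{theorem}

Formula \eqref{IS} uses $n^m$ constituents. Two examples with $n=m=2$ in \cite[\S6]{IS2} show that certain natural smaller collections are insufficient. In general, however, far fewer than $n^m$ are needed. Put $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=X$.

\begin{theorem}\label{sampling}
Let $D$ be a simple normal crossings divisor on a smooth projective variety, and fix $p\ge1$. Call $I$ \emph{relevant} if $|I|\le p$ and $D_I\ne\emptyset$, and let $d$ be the largest size of a relevant set.

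{\rm(a)} Let $\nu:\{0,\ldots,n-1\}^m\to\Q$ have total mass one. The formula
$$
\ch(F)=\frac{\sum_a\nu(a)\,e^{-a\cdot D/n}\,\ch(F_{[a]})}{\sum_a\nu(a)\,e^{-a\cdot D/n}}
$$
holds in degrees $\le p$ for all $F$ if and only if, for each relevant $I$, the image of $\nu$ under $a\mapsto(a_i)_{i\in I}$ is the uniform distribution.

{\rm(b)} Any rule which determines $\ch(F)$ in degrees $\le p$, for all locally abelian $F$, from the classes $\ch(F_{[a]})$ with $a$ in a fixed set $S$, requires $|S|\ge n^d$.

{\rm(c)} If all prime factors of $n$ are at least $m$, there is a formula as in {\rm(a)} with exactly $n^d$ terms. For every $n$ there is one with at most $\sum_{I\ {\rm relevant}}(n-1)^{|I|}$ terms.
\end{theorem}

In \S\ref{toroidal} we let the denominator tend to infinity. This extends the integral form of \eqref{IS}, given in \cite[\S8.5]{IS2}, to toroidal varieties with a global chart (Theorem \ref{toroidalthm}).

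The motivation in \cite{IS2} came from flat bundles on $U=X-D$. Reznikov's vanishing theorem in Deligne cohomology \cite{Re} was extended there to local monodromy of finite order, and recently in \cite{IS3} to quasi-unipotent local monodromy. In \S\ref{flat} we prove a statement about the cycles themselves, modulo algebraic equivalence, a relation which Deligne cohomology does not detect \cite{No}. Using the eigenvalues of the residues as weights, we attach to any local system $\V$ on $U$ a class $\chp(\V)\in CH^*(X)\otimes\C$. In the quasi-unipotent case it is the Chern character of the parabolic bundle of \cite{IS1}.

\begin{theorem}\label{rigidity}
Let $D$ be a simple normal crossings divisor on a smooth complex projective variety $X$. Modulo algebraic equivalence, the class $\chp(\V)$ is rational, and it depends only on the connected component of ${\rm Hom}(\pi_1(U),GL_r(\C))$ containing $\V$.
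\end{theorem}

No condition is placed on the local monodromy along a deformation. We deduce the vanishing of Chern classes modulo algebraic equivalence in some cases (Corollary \ref{vanishing}). We do not prove Esnault's conjecture on motivic flat bundles, the long-range goal stated in \cite{IS2}.

Several ideas come from earlier work. The Riemann--Roch theorems of Kawasaki \cite{Ka} and To\"en \cite{To} write $\tau_X(\pi_*F)$ as a sum over the inertia stack. The kernel \eqref{kernel} is chosen to vanish on every twisted sector, and \eqref{mainformula} can also be derived in that way where those theorems apply. Twisting by a generating bundle appears in \cite{OS}, \cite{Ni}, and truncated Cauchy kernels appear in \cite{DW}. For simple normal crossings, \eqref{Kformula} can also be checked on the semiorthogonal decompositions of \cite{BLS}, \cite{SST}. Lemma \ref{concentration} adapts Thomason's concentration argument \cite{Th}. The distributions in Theorem \ref{sampling} are signed versions of orthogonal arrays \cite{HSS}.

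\section{Parabolic sheaves}

Except in \S\ref{Ksection}, the field $k$ has characteristic zero and $\pi:Z\to X$ and $n$ are as in Theorem \ref{main}. Chow groups have rational coefficients. The functor $\pi_*$ is exact on coherent sheaves. A vector bundle on which all stabilizers act trivially comes from $X$ \cite[Theorem 10.3]{Al}.

\subsection{Root stacks}\label{roots}
We have three examples in mind.

(A) Let $D_1,\ldots,D_m$ be any effective Cartier divisors on $X$, and let $Z$ be the stack of their $n$-th roots. The tautological line bundles $R_i$ are faithful, $\pi$ is flat, and $\cO_{[a]}=\cO_X$ for $0\le a_i<n$.

(B) Let $\Lambda$ be a lattice of rank $m$ and $\sigma\subset\Lambda_\R$ a rational polyhedral cone of dimension $m$. Put
$$
A_n={\rm Spec}\,k[\sigma\cap\tfrac1n\Lambda],\qquad T_n={\rm Spec}\,k[\tfrac1n\Lambda],\qquad\cA_n=[A_n/T_n].
$$
A morphism $X\to\cA_1$ defines a logarithmic structure on $X$, and is called a \emph{global chart} for it. The root stack is $Z_n=X\times_{\cA_1}\cA_n$. Each $\alpha\in\frac1n\Lambda$ gives a line bundle $R^\alpha$ on $Z_n$. The stabilizers are subgroups of $\ker(T_n\to T_1)$, so a basis of $\frac1n\Lambda$ gives faithful line bundles. Example (A) corresponds to $\sigma=\R_{\geq0}^m$.

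(C) Let $D$ be a normal crossings divisor, not necessarily simple, on a smooth variety. Let $Z$ be obtained by taking, \'etale locally, the $n$-th root of each branch. It is smooth, and its tangent bundle is faithful.

In each case coherent sheaves on $Z$ correspond to coherent parabolic sheaves with denominator $n$ \cite[Theorem 6.1]{BV}.

\subsection{Chern characters}
The map $\pi_*:CH_*(Z)\to CH_*(X)$ is an isomorphism \cite{Vi}. Through it, characteristic classes of bundles on $Z$ act on $CH_*(X)$. These operators commute with the Chern classes of bundles on $X$. When $X$ is smooth the latter generate the Chow ring, so each operator is multiplication by a class on $X$. For $\ch(F)$ this class is the one considered in \cite{IS2}.

The stack $Z$ is a quotient stack exactly when it has a faithful bundle $V$. In that case every irreducible representation of a stabilizer occurs in a bounded tensor power of $V$. Hence every coherent sheaf is a quotient of a vector bundle \cite[\S5]{OS}, and it has a finite locally free resolution if $Z$ is smooth.

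For quotient stacks, Edidin and Graham \cite[Theorem 3.1]{EG} construct a homomorphism $\tau_Z:G_0(Z)\to CH_*(Z)$, as follows. Let $E=V^{\oplus N}$ with $N$ large, and let $E^\circ$ be the open part of its total space where the stabilizers are trivial. This is a quasi-projective scheme. The pullback of $\tau_Z(F)$ to $E^\circ$ is $\td(E)^{-1}\cap\tau_{E^\circ}(F|_{E^\circ})$, where $\tau_{E^\circ}$ is the transformation of \cite[Theorem 18.3]{Fu}. The following properties are inherited from schemes.
\begin{itemize}
\item[(R1)] $\tau$ commutes with direct image under projective representable morphisms.
\item[(R2)] $\tau_Z(F\otimes M)=\ch(F)\cap\tau_Z(M)$ when $F$ is a vector bundle.
\item[(R3)] For a smooth quasi-projective representable morphism $f$, we have $\tau(f^*M)=\td(T_f)\cap f^*\tau(M)$.
\item[(R4)] The top-dimensional part of $\tau(M)$ is the cycle of $M$.
\end{itemize}
The same holds for the stacks $\cA_n$, with values in completed equivariant Chow groups.

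\section{Reduction to the case of line bundles}

We deduce Theorem \ref{main} from the following special case, which is proved in the next section.

\begin{proposition}\label{abelian}
Suppose $R_1,\ldots,R_m$ are faithful line bundles, and put $x_i=c_1(R_i)$. For every coherent sheaf $F$ on $Z$,
$$
\pi_*\tau_Z(F)=n^{-m}\sum_a e^{-a\cdot x}\cap\tau_X(F_{[a]}).
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p:\wt Z\to Z$ be the fibre product of the bundles of complete flags in the $V_i$. Let $\wt\pi:\wt Z\to\wt X$ be its coarse space and $f:\wt X\to X$ the induced map. A power of a $p$-ample line bundle descends to $\wt X$, so $f$ is projective. Denote the graded pieces of the flag in $p^*V_i$ by $L_{is}$, their first Chern classes by $x_{is}$, and their total number by $r$.

The stabilizers of $\wt Z$ are subgroups of those of $Z$. An element acting trivially on all the $L_{is}$ acts on $\bigoplus V_i$ by a unipotent transformation of finite order, hence trivially. So the $L_{is}$ are faithful.

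Introduce variables $u_{is},y_{is}$. Define a linear map $Q\mapsto\langle Q\rangle$ from Laurent polynomials to $CH_*(\wt X)$ by
$$
\langle u^by^c\rangle=e^{c\cdot x}\cap\tau_{\wt X}\bigl(\wt\pi_*(p^*F\otimes L^b)\bigr).
$$
Consider
$$
\Theta=\prod_i\prod_{s,t}\sum_{j=0}^{n-1}(u_{is}/y_{it})^j,\qquad
\Delta=\prod_i\prod_s\sum_{j=0}^{n-1}(u_{is}/y_{is})^j .
$$
We compute $f_*\langle\Theta\rangle$ in two ways.

First, the class of $p^*S^{\lambda^i}V_i$ in $K$-theory is the Schur polynomial $s_{\lambda^i}$ in the $L_{is}$. By \eqref{kernel},
$$
\langle\Theta\rangle=\sum_\lambda w_\lambda\cap\tau_{\wt X}\bigl(\wt\pi_*p^*(F\otimes S^\lambda V)\bigr).
$$
We have $Rf_*\wt\pi_*p^*=\pi_*Rp_*p^*=\pi_*$. Therefore (R1) and the projection formula show that $f_*\langle\Theta\rangle$ is the right side of \eqref{mainformula}.

Second, apply Proposition \ref{abelian} on $\wt Z$ to $p^*F\otimes L^b$. With (R2) it gives
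$$
\langle\Delta\,u^by^c\rangle=n^r\,e^{(b+c)\cdot x}\cap\wt\pi_*\tau_{\wt Z}(p^*F).
$$
Since $\Delta(y,y)=n^r$, this says that $\langle Q\rangle=Q(e^x,e^x)\cap\wt\pi_*\tau_{\wt Z}(p^*F)$ for every multiple $Q$ of $\Delta$. Now $\Theta$ is a multiple of $\Delta$, and $\Theta(e^x,e^x)=\theta$. Hence
$$
f_*\langle\Theta\rangle=\theta\cap\pi_*p_*\tau_{\wt Z}(p^*F)=\theta\cap\pi_*\tau_Z(F),
$$
which proves \eqref{mainformula}.

If $F$ has a finite locally free resolution, then $\tau_Z(F)=\ch(F)\cap\tau_Z(\cO)$. Comparing \eqref{mainformula} for $F$ and for $\cO$ gives
\begin{equation}\label{cap}
\ch(F)\cap\sum_\lambda w_\lambda\cap\tau_X(\cO_{[\lambda]})=\sum_\lambda w_\lambda\cap\tau_X(F_{[\lambda]}).
\end{equation}
When $X$ is smooth we cancel $\td(X)$. The class $\sum w_\lambda\ch(\cO_{[\lambda]})$ has positive constant term, by \eqref{mainformula} and (R4). We may divide by it to get \eqref{average}.

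For the converse, choose $z\in X(k)$ such that the kernel $K$ of the action of the stabilizer $G_z$ on $\bigoplus V_i$ is nontrivial. Let $\rho$ be an irreducible representation of $G_z$ which is nontrivial on $K$. As $K$ is normal, $\rho^K=0$. Regard $\rho$ as a sheaf $F$ on the closed substack $BG_z\subset Z$. Then $F_{[\lambda]}=(\rho\otimes S^\lambda V_z)^{G_z}=0$ for every $\lambda$. On the other hand $\pi_*\tau_Z(F)=\frac{\dim\rho}{|G_z|}[z]$ has nonzero degree.
\end{proof}

\begin{remark}
For $n=2$ the dual Cauchy identity gives $w_\lambda(V)=\ch(S^{\lambda'}V^\vee)$. Here $\lambda$ runs over the partitions contained in a square of side ${\rm rk}\,V$, and $\lambda'$ is the transposed partition.
\end{remark}

\section{The line bundle case}

Let $R_1,\ldots,R_m$ be faithful line bundles, and fix isomorphisms $R_i^n\cong\pi^*M_i$. Let $q:\cG\to X$ be the stack of $n$-th roots of the line bundles $M_1,\ldots,M_m$. It is a gerbe with group $G=\mu_n^m$, and it carries universal roots $N_i$. The $R_i$ define a morphism
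$$
h:Z\longrightarrow\cG,\qquad q\circ h=\pi,\qquad h^*N_i=R_i.
$$

\begin{lemma}\label{gerbe}
The morphism $h$ is representable and finite. For every coherent sheaf $F$ on $Z$,
$$
h_*F\cong\bigoplus_a N^{-a}\otimes q^*F_{[a]}.
$$
\end{lemma}

\begin{proof}
Faithfulness says that $h$ is injective on stabilizers, so $h$ is representable. It is proper and quasi-finite, because $\pi$ has these properties and $q$ has finite diagonal. Hence it is finite.

A coherent sheaf $M$ on $\cG$ is the direct sum of its eigensheaves under $G$. These are $N^{-a}\otimes q^*q_*(M\otimes N^a)$, for $0\le a_i<n$. When $M=h_*F$, the projection formula gives $q_*(M\otimes N^a)=F_{[a]}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{abelian}]
We first check that $\tau_\cG(q^*M)=q^*\tau_X(M)$ for a coherent sheaf $M$ on $X$. The scheme $E^\circ$ used to define $\tau_\cG$ is smooth over $X$, with relative tangent bundle $E$. So the assertion is (R3) for $E^\circ\to X$.

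Now (R1), (R2) and Lemma \ref{gerbe} give
$$
h_*\tau_Z(F)=\tau_\cG(h_*F)=\sum_a q^*\bigl(e^{-a\cdot x}\cap\tau_X(F_{[a]})\bigr),
$$
where we have used $x_i=c_1(M_i)/n$. Apply $q_*$, and note that $q_*q^*$ is multiplication by $n^{-m}$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{An identity in the Grothendieck group}\label{Ksection}

Here $k$ has any characteristic and $Z$ is tame in the sense of \cite{AOV}. Faithfulness refers to the stabilizer group schemes. Lemma \ref{gerbe} and its proof remain valid, since $G$ is diagonalizable. Pullbacks in this section are not derived.

\begin{proof}[Proof of Theorem \ref{Ktheory}]
Let $Y=Z\times_\cG Z$, with its two finite projections $p_1,p_2$. A point of $Y$ consists of two points $z,z'$ of $Z$ and an isomorphism $h(z)\cong h(z')$. Each element $g$ of the finite group $G(k)$ gives a morphism
$$
\gamma_g:Z\to Y,\qquad z\mapsto(z,z,g).
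$$
It is a section of both projections, and in particular a closed immersion.

The images of the $\gamma_g$ cover $Y$. Indeed, at a $k$-point of $Y$ the points $z$ and $z'$ have the same image in $X$, so they are isomorphic. Once they are identified, the isomorphism $h(z)\cong h(z')$ is an element of $G(k)$.

It follows that some product of the ideals of the substacks $\gamma_g(Z)$, with repetitions, is zero. The partial products form a finite filtration of $\cO_Y$ whose graded pieces have the form $\gamma_{g*}M$. For each such piece,
$$
p_1^*F\otimes\gamma_{g*}M\cong\gamma_{g*}(F\otimes M)\cong p_2^*F\otimes\gamma_{g*}M.
$$
Since $F$ is locally free, summing over the pieces gives $[p_1^*F]=[p_2^*F]$ in $G_0(Y)$.

Apply the exact functor $p_{1*}$. Direct image under the affine morphism $h$ commutes with any base change, so
$$
p_{1*}p_1^*F=F\otimes h^*h_*\cO,\qquad p_{1*}p_2^*F=h^*h_*F .
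$$
By Lemma \ref{gerbe}, the classes of these sheaves are the two sides of \eqref{Kformula}.

In the simple normal crossings case $\pi$ is flat and $\cO_{[a]}=\cO_X$, so both sides are additive on all coherent sheaves. The surjection $h^*h_*F\to F$ shows that each coherent sheaf is a quotient of a vector bundle. As $Z$ is smooth, finite locally free resolutions exist, and the last assertion follows.
\end{proof}

\section{Formulas with fewer constituents}

\subsection{Fourier coefficients}
We return to characteristic zero and keep faithful line bundles $R_1,\ldots,R_m$. The stabilizer $G_z$ at a point $z\in X$ is a subgroup of $G$. Identify the character group $\widehat G$ with $(\Z/n)^m$, and write $g^a$ for the value of $a$ at $g$.

The set $X^g=\{z:g\in G_z\}$ is closed, because the inertia stack is finite over $Z$. Thus an irreducible closed subset $Y\subset X$ has a generic stabilizer $G_Y$. Let $Z_Y\subset Z$ be the reduced substack over $Y$.

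The class $\phi_F(a)=e^{-a\cdot x}\cap\tau_X(F_{[a]})$ depends only on $a$ modulo $n$. Its Fourier coefficients are
$$
\Phi_g(F)=n^{-m}\sum_a g^{-a}\phi_F(a)\in CH_*(X)\otimes k .
$$
Proposition \ref{abelian} says that $\Phi_1(F)=\pi_*\tau_Z(F)$.

\begin{lemma}\label{concentration}
The class $\Phi_g(F)$ lies in the image of $CH_*(X^g)\otimes k$.
\end{lemma}

\begin{proof}
By the localization sequence we may assume that $X^g$ is empty, and must then show that $\Phi_g=0$. The map $\Phi_g$ is additive on exact sequences, and shifting the index gives
$$
\Phi_g(F\otimes R^b)=g^be^{b\cdot x}\cap\Phi_g(F).
$$
Use induction on the dimension of the support. By d\'evissage we may assume that $F$ is a sheaf on some $Z_Y$. Since $g\notin G_Y$, there is a character $b$ which is trivial on $G_Y$ and has $g^b\ne1$. Over a dense open subset of $Y$ the bundle $R^b|_{Z_Y}$ descends, and over a smaller one it is trivial. Hence $[F\otimes R^b]-[F]$ is a combination of sheaves with support of smaller dimension. By induction,
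$$
(g^be^{b\cdot x}-1)\cap\Phi_g(F)=0 .
$$
The operator on the left is invertible, so $\Phi_g(F)=0$.
\end{proof}

\begin{theorem}\label{measures}
Let $X$ be projective, let $s\ge0$, and let $\nu:\widehat G\to\Q$ have total mass one. The following are equivalent.

{\rm(i)} For every coherent $F$, the classes $\sum_a\nu(a)\phi_F(a)$ and $\pi_*\tau_Z(F)$ agree in dimensions $\ge s$.

{\rm(ii)} For every irreducible closed $Y\subset X$ of dimension $\ge s$, the image of $\nu$ on $\widehat{G_Y}$ is uniform.
\end{theorem}

\begin{proof}
Put $\widehat\nu(g)=\sum_a\nu(a)g^a$. Fourier inversion gives
$$
\sum_a\nu(a)\phi_F(a)=\pi_*\tau_Z(F)+\sum_{g\ne1}\widehat\nu(g)\Phi_g(F).
$$
Assume (ii) and let $g\neq1$. If $X^g$ has a component $Y$ of dimension $\ge s$, then $g\in G_Y$ and so $\widehat\nu(g)=0$. Otherwise $\Phi_g(F)$ vanishes in dimensions $\ge s$ by Lemma \ref{concentration}. This proves (i).

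Assume (i) and take $F=\cO_{Z_Y}\otimes R^{-b}$. Generically $Z_Y$ is a gerbe over $Y$ with group $G_Y$. So $F_{[a]}$ has generic rank one on $Y$ if $a$ and $b$ agree on $G_Y$, and rank zero otherwise. Taking the part of dimension $\dim Y$ in (i), we get
$$
\nu\{a:a|_{G_Y}=b|_{G_Y}\}\cdot[Y]=[Y]/|G_Y| .
$$
Since $X$ is projective, $[Y]\ne0$, and (ii) follows.
\end{proof}

\subsection{Simple normal crossings}

\begin{proof}[Proof of Theorem \ref{sampling}]
Here $G_Y=\mu_n^I$, where $I=\{i:Y\subset D_i\}$. This set is relevant when $Y$ has codimension $\le p$. If the images of $\nu$ in (a) are uniform, Theorem \ref{measures} therefore gives
$$
\sum_a\nu(a)e^{-a\cdot D/n}\ch(F_{[a]})\,\td(X)=\ch(F)\cap\pi_*\tau_Z(\cO)
$$
in degrees $\le p$. Dividing by the same identity for $\cO$ yields the formula in (a).

For the converse and for (b), fix a relevant $I$ and an index $b$. Let $Z_I$ be the common zero locus of the tautological sections of $R_i$, $i\in I$, and put $M=\cO_{Z_I}\otimes R^{-b}$. The sheaf $M_{[a]}$ is a line bundle on $D_I$ if $a_i\equiv b_i\pmod n$ for all $i\in I$, and is zero otherwise. Moreover,
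$$
\ch_{|I|}(M)=n^{-|I|}[D_I]\neq0 .
$$
The formula in (a), applied to $M$, forces $\nu\{a:a_i=b_i\text{ for }i\in I\}=n^{-|I|}$.

The Koszul resolution writes $[M]=[F']-[F'']$, where $F'$ and $F''$ are direct sums of parabolic line bundles. If no element of $S$ agrees with $b$ on $I$ modulo $n$, then $\ch(F'_{[a]})=\ch(F''_{[a]})$ for all $a\in S$, although $\ch_{|I|}(F')\ne\ch_{|I|}(F'')$. Thus a set $S$ as in (b) maps onto $(\Z/n)^I$, and $|S|\geq n^d$.

For (c) we use the Reed--Solomon code. Let $\nu$ be the distribution of $(P(1),\ldots,P(m))$, where $P$ is uniformly distributed among the $n^d$ polynomials of degree $<d$ over $\Z/n$. The differences of $1,\ldots,m$ are units in $\Z/n$. By Lagrange interpolation, any $d$ of the coordinates are jointly uniform.

For general $n$, let $\delta$ be the point mass at $0$ on $\{0,\ldots,n-1\}$, and put
$$
\nu(a)=\sum_{I\ {\rm relevant}}\ \prod_{i\in I}\bigl(\tfrac1n-\delta(a_i)\bigr)\prod_{i\notin I}\delta(a_i).
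$$
Project to the coordinates in a relevant set $J$. The terms with $I\not\subset J$ disappear, and the remaining terms add up to the constant $n^{-|J|}$. Finally, $\nu(a)=0$ unless $\{i:a_i\ne0\}$ is relevant, which gives the bound.
\end{proof}

\subsection{A nodal curve}\label{nodal}
Let $D$ be an irreducible curve with one node on a smooth projective surface. Take $n\ge2$ and let $Z$ be as in \S\ref{roots}(C). Every line bundle on $Z$ is a power of $\cO(D/n)$ tensored with a bundle from $X$. At the node, the elements $(\zeta,\zeta^{-1})\in\mu_n^2$ act trivially on all of them. Resolve the sheaf $\rho$ from the proof of Theorem \ref{main} by vector bundles. We obtain two locally abelian bundles $F',F''$ with different $\ch_2$, such that $\pi_*(F'\otimes L)$ and $\pi_*(F''\otimes L)$ have the same class for every line bundle $L$. So twists of higher rank are unavoidable here. Formula \eqref{average} applies with $V=T_Z$.

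\section{Real indices on a toroidal variety}\label{toroidal}

Use the notation of \S\ref{roots}(B). Suppose that $X$ is irreducible and $X\to\cA_1$ is smooth. This means that $X$ is logarithmically smooth \cite{Ol}, so it may have arbitrary toric singularities. The relative tangent bundle is the logarithmic tangent bundle $T_X^{\log}$. Extend $\alpha\mapsto c_1(R^\alpha)$ to a linear map $x$ on $\Lambda_\R$.

Let $F$ be a vector bundle on $Z_n$. For $\alpha\in\Lambda_\R$, the monomials with exponents $\beta\in\frac1n\Lambda$ such that $\alpha+\beta\in\sigma$ span a graded module over $k[\sigma\cap\frac1n\Lambda]$. Let $M_\alpha$ be the corresponding sheaf on $Z_n$, and put
$$
F_\alpha=\pi_*(F\otimes M_\alpha).
$$
Suppose $n\mid N$ and $\alpha\in\frac1N\Lambda$. Direct image from $\cA_N$ to $\cA_n$ keeps the degrees in $\frac1n\Lambda$, so $M_\alpha$ is the direct image of $R^\alpha$ from $Z_N$. Thus $F_\alpha$ is a constituent of the pullback of $F$ to $Z_N$.

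If $\sigma$ is defined by integral linear inequalities $\ell_j\ge0$, then $M_\alpha$ depends only on the integers $\lfloor n\ell_j(\alpha)\rfloor$. The $\Lambda$-periodic function $e^{-x(\alpha)}\cap\tau_X(F_\alpha)$ is therefore piecewise polynomial, with values in a finite-dimensional subspace of $CH_*(X)\otimes\R$.

\begin{theorem}\label{toroidalthm}
With the Haar measure of total mass one,
$$
\ch(F)\,\td(T_X^{\log})\cap[X]=\int_{\Lambda_\R/\Lambda}e^{-x(\alpha)}\cap\tau_X(F_\alpha)\,d\alpha .
$$
\end{theorem}

\begin{proof}
For $n\mid N$, Proposition \ref{abelian} on $Z_N$ says that $\ch(F)\cap\pi_*\tau(\cO_{Z_N})$ is the Riemann sum of the integral over the points of $\frac1N\Lambda/\Lambda$. It suffices to show that $\pi_*\tau(\cO_{Z_N})$ is a polynomial in $1/N$ with constant term $\td(T_X^{\log})\cap[X]$.

Let $A_{N,\kappa}\subset A_N$ be the orbit closure attached to a face $\kappa$ of $\sigma$, and let $Z_{N,\kappa}\subset Z_N$ and $X_\kappa\subset X$ be the corresponding inverse images. Stratifying by orbits shows that the $[A_{1,\kappa}]$ generate the equivariant Chow group of $A_1$ over ${\rm Sym}\,\Lambda_\Q$. So
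$$
\tau(\cO_{\cA_1})=\sum_\kappa f_\kappa\cap[A_{1,\kappa}]
$$
for some power series $f_\kappa$ in the characters of $T_1$, with $f_\sigma(0)=1$ by (R4). Multiplication by $N$ identifies $\frac1N\Lambda$ with $\Lambda$, and hence $\cA_N$ with $\cA_1$. Applying (R3) to $Z_N\to\cA_N$, we get
$$
\tau(\cO_{Z_N})=\td(T_X^{\log})\cap\sum_\kappa f_\kappa(x/N)\cap[Z_{N,\kappa}].
$$
The natural map $A_{N,\kappa}\to A_{1,\kappa}$ has degree $N^{\dim\kappa}$, and $T_N\to T_1$ has degree $N^m$. Hence $\pi_*[Z_{N,\kappa}]=N^{\dim\kappa-m}[X_\kappa]$. Only $\kappa=\sigma$ contributes to the constant term.
\end{proof}

For a simple normal crossings divisor,
$$
\frac{\td(T_X^{\log})}{\td(X)}=\prod_i\frac{1-e^{-D_i}}{D_i}=\int_{[0,1]^m}e^{-\alpha\cdot D}\,d\alpha,
$$
and we recover the formula of \cite[\S8.5]{IS2}.

\section{Flat bundles with arbitrary monodromy at infinity}\label{flat}

Let $X$ be a smooth complex projective variety and $D=\sum D_i$ a simple normal crossings divisor. We allow the smooth divisors $D_i$ to be disconnected. Let $\iota_I:D_I\to X$ be the inclusion.

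\subsection{The parabolic Chern character of a local system}
A \emph{lattice} for a local system $\V$ on $U$ is a vector bundle $E$ on $X$ with a logarithmic connection $\nabla$ extending the flat bundle of $\V$. For each set of representatives of $\C/\Z$, there is a unique lattice whose residues have their eigenvalues in that set \cite[II.5.4]{De}.

The residues of a lattice commute. They decompose $E|_{D_I}$ into joint generalized eigenbundles $E_{I,\beta}$, with $\beta\in\C^I$. Put $\psi(w,t)=(e^{wt}-1)/t$. For a $\Q$-linear map $\varphi:\C\to\C$ with $\varphi(1)=1$, define
\begin{equation}\label{chphi}
\ch^\varphi(E)=\sum_{I,\beta}\iota_{I*}\Bigl(\ch(E_{I,\beta})\prod_{i\in I}\psi(\varphi(\beta_i),D_i)\Bigr)\in CH^*(X)\otimes\C .
\end{equation}
The term $I=\emptyset$ is $\ch(E)$. This expression is modelled on the forms of \eqref{IS} in terms of graded pieces, given in \cite[\S7.3]{IS2} and \cite{Ta}. Note that $\ch^\varphi(E)=\ch(E)$ if $\varphi$ kills all the eigenvalues.

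Recall that for each $n$ there is a Kawamata cover. This is a finite flat map $f:Y\to X$ with $Y$ smooth and $f^*D_i=nD_i'$, where $D'=\sum D'_i$ has simple normal crossings and each $D_i'$ is smooth \cite[Proposition 4.1.12]{La}.

\begin{lemma}\label{lattice}
The class \eqref{chphi} depends only on $\V$, and we denote it by $\ch^\varphi(\V)$. For a Kawamata cover, $f^*\ch^\varphi(\V)=\ch^\varphi(f^*\V)$.
\end{lemma}

\begin{proof}
Fix $i$ and an eigenvalue $\beta$ along $D_i$. The kernel $E'$ of $E\to E_{i,\beta}$ is again a lattice, and we have an exact sequence
$$
0\to E_{i,\beta}(-D_i)\to E'|_{D_i}\to\bigoplus_{\beta'\ne\beta}E_{i,\beta'}\to0 .
$$
The residue has eigenvalue $\beta+1$ on the first term. We call the passage from $E$ to $E'$ a \emph{shear}.

Let $i\notin I$ and $\gamma\in\C^I$, and put $B=E_{I\cup\{i\},(\gamma,\beta)}$. The shear has two effects on \eqref{chphi} which involve $B$. It subtracts from $[E_{I,\gamma}]$ the direct image of $B$, whose Chern character is the direct image of $\ch(B)(1-e^{-D_i})/D_i$. It also replaces $B$, with weight $w=\varphi(\beta)$, by $B(-D_i)$ with weight $w+1$. The two effects cancel, because
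$$
e^{-t}\psi(w+1,t)-\psi(w,t)=(1-e^{-t})/t .
$$
For large $M$, shears carry any lattice to the unique one whose eigenvalues have real parts in $[M,M+1)$. This proves the first assertion.

The eigenvalues of $f^*E$ are $n$ times those of $E$. With $f_I:D'_I\to D_I$ the restriction of $f$, the second assertion follows from $f^*\iota_{I*}=n^{|I|}\iota'_{I*}f_I^*$ and $n\psi(w,nt)=\psi(nw,t)$.
\end{proof}

We define $\chp(\V)=\ch^{\rm id}(\V)$. Suppose $\V$ is quasi-unipotent at infinity. On a suitable Kawamata cover, its parabolic bundle \cite{IS1} pulls back to the lattice with nilpotent residues. By Lemma \ref{lattice} and the injectivity of $f^*$, the Chern character of this parabolic bundle is $\chp(\V)$.

\subsection{A bounded family of lattices}

\begin{lemma}\label{bounded}
Consider all lattices $E$ of rank $r$ on $(X,D)$ whose residue eigenvalues span a $\Q$-subspace $K\subset\C$ with $K\cap\Q=0$. The underlying vector bundles form a bounded family. In particular their Chern characters take finitely many values modulo algebraic equivalence.
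\end{lemma}

\begin{proof}
We first show that $\ch_p(E)=0$ in $H^{2p}(X,\Q)$ for $p\ge1$. Let $\beta=(\beta_{ij})$ list the distinct eigenvalues along each $D_i$. The residue formula \cite{Oh}, \cite[Appendix B]{EV} states that in cohomology
$$
\ch(E)=\sum_{I,\gamma}\iota_{I*}\Bigl({\rm rk}(E_{I,\gamma})\prod_{i\in I}\psi(-\gamma_i,D_i)\Bigr),
$$
where the ranks are locally constant functions on $D_I$. Thus $\ch_p(E)=T_p(\beta)$, for a homogeneous polynomial $T_p$ of degree $p$ whose coefficients lie in $H^{2p}(X,\Q)$ and depend only on these ranks.

For fixed $i$ the $\beta_{ij}$ are incongruent modulo $\Z$. Hence, for any vector $v$ of nonnegative integers, shears produce a lattice with eigenvalues $\beta+v$ and the same ranks. So $T_p(\beta+v)$ is rational for all such $v$, and as a polynomial in $v$ it has rational coefficients. Its part of degree $p-1$ is
$$
\sum_{i,j}\beta_{ij}\,\frac{\partial T_p}{\partial v_{ij}}(v),
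$$
whose coefficients lie in $H^{2p}(X,\Q)\otimes K$. Since $K\cap\Q=0$, this polynomial is zero. Evaluating at $v=\beta$ gives $pT_p(\beta)=0$ by Euler's identity. In particular, for a fixed ample divisor $H$, the bundle $E$ has the Hilbert polynomial of $\cO^{\oplus r}$.

Next let $S\subset E$ be a saturated subsheaf preserved by $\nabla$. Then $\det S$ has a logarithmic connection whose residues are sums of eigenvalues. By the residue formula, $\deg S\in K\cap\Q=0$.

We now argue as in \cite[\S3]{Si}. Each proper nonzero step $E_j$ of the Harder--Narasimhan filtration has positive degree, so it is not preserved by $\nabla$. The induced linear map $E_j\to(E/E_j)\otimes\Omega^1_X(\log D)$ is therefore nonzero. Embed $\Omega^1_X(\log D)$ as a subbundle of a sum of copies of $\cO(cH)$. Then consecutive slopes of the filtration differ by at most $c\deg H$, and the maximal slope of $E$ is at most $(r-1)c\deg H$.

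Torsion-free sheaves with fixed Hilbert polynomial and bounded maximal slope form a bounded family \cite[Theorem 3.3.7]{HL}. They are therefore parametrized by points of a Quot scheme of finite type. On each connected component of that scheme, the Chern character is constant modulo algebraic equivalence.
\end{proof}

\subsection{Rationality and deformation invariance}
Let $A^*(X)$ be the quotient of $CH^*(X)$ by algebraic equivalence.

\begin{proof}[Proof of Theorem \ref{rigidity}]
Fix a lattice $E$ for $\V$. Choose a basis $1,t_1,\ldots,t_l$ of the $\Q$-span of $1$ and the eigenvalues. For $z\in\C^l$, choose a $\Q$-linear map $\varphi_z$ with $\varphi_z(1)=1$ and $\varphi_z(t_j)=z_j$. By \eqref{chphi},
$$
P(z)=\ch^{\varphi_z}(\V)
$$
is a polynomial in $z$ with coefficients in $CH^*(X)$, and $P(t_1,\ldots,t_l)=\chp(\V)$.

Choose $n$ such that $n\beta\in\Z+\sum\Z t_j$ for every eigenvalue $\beta$, and fix a corresponding Kawamata cover $f:Y\to X$. If $z\in\Z^l$, each $n\beta$ is congruent modulo $\Z$ to a unique element of $\ker\varphi_z$. So $f^*\V$ has a lattice $E_z$ with all its eigenvalues in $\ker\varphi_z$. Lemma \ref{lattice} gives
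$$
f^*P(z)=\ch(E_z).
$$
Since $\ker\varphi_z\cap\Q=0$, Lemma \ref{bounded} applies to all the $E_z$. Pushing forward by $f$, we see that $P$ takes only finitely many values in $A^*(X)$ on $\Z^l$. A polynomial with this property is constant. Hence $\chp(\V)=P(0)$ in $A^*(X)\otimes\C$, and this class is rational.

Any two points of a connected component of the representation variety are joined by a chain of curves. So it remains to show that $\chp(\V_s)$ is constant near $s=0$, for a holomorphic family over a disc $\Delta$. After shrinking $\Delta$ and making a ramified base change, we may assume that the eigenvalues of the local monodromies are holomorphic functions of $s$. We may also assume that any two of them are either identical or different at every $s\ne0$.

Choose a logarithm near their values at $s=0$. Deligne's construction with this logarithm gives a holomorphic family of lattices $E_s$, whose residues have holomorphic eigenvalues $\beta(s)$. The eigenbundles $(E_s)_{I,\beta(s)}$ form holomorphic families over the punctured disc. A holomorphic family of bundles on a projective variety is locally induced by a map to a Quot scheme, so their Chern characters are constant modulo algebraic equivalence. By \eqref{chphi} there is thus a polynomial $Q$, with coefficients in $A^*(X)$, such that
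$$
\chp(\V_s)=Q(\beta(s))\qquad(s\ne0).
$$

This equality also holds at $s=0$. To see it, group the eigenvalue functions according to their values at $0$. The sum of the eigenbundles in one group extends to a holomorphic family over the whole disc, and its fibre at $0$ is the corresponding eigenbundle of $E_0$. In $Q(\beta(0))$ all the members of a group have the same weights, so their terms add up to the corresponding term of $\chp(\V_0)$.

Therefore $s\mapsto\chp(\V_s)$ is a holomorphic function with values in the complexification of a finite-dimensional subspace of $A^*(X)$. All its values are rational, so it is constant.
\end{proof}

Algebraic equivalence cannot be replaced by rational equivalence in Theorem \ref{rigidity}. Flat line bundles on a curve of positive genus already show this.

\begin{corollary}\label{vanishing}
{\rm(a)} For fixed $(X,D)$ and $r$, the classes $\chp(\V)$ of local systems of rank $r$ take finitely many values in $A^*(X)$.

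{\rm(b)} If $\V$ can be deformed to a local system with finite or upper triangular monodromy, then $\chp_p(\V)=0$ in $A^p(X)$ for all $p\ge1$.

{\rm(c)} Let $E$ be a flat bundle on $X$. If its restriction to some dense Zariski open subset admits a deformation as in {\rm(b)}, then $c_p(E)$ is torsion modulo algebraic equivalence for all $p\ge1$.
\end{corollary}

\begin{proof}
Part (a) holds because the representation variety has finitely many components.

In (b) we may replace $\V$ by its deformation. If the monodromy is finite, the associated bundle on the root stack becomes trivial on a finite \'etale cover. If it is triangular, additivity of \eqref{chphi} reduces us to rank one. For a lattice $L$ of rank one with residues $\beta_i$ along the irreducible components $D_i$, formula \eqref{chphi} gives $\exp(c_1(L)+\sum\beta_iD_i)$. The exponent vanishes in cohomology by the residue formula, and hence in $A^1(X)\otimes\C$.

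For (c), take a birational morphism $b:X'\to X$ from a smooth projective variety on which the complement of the open set is a simple normal crossings divisor. The lattice $b^*E$ has zero residues, so its parabolic Chern character is $b^*\ch(E)$. Apply (b) and push forward by $b$.
\end{proof}

\end{document}
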